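\documentclass[11pt,a4paper]{article}

\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsfonts,theorem}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{pf}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{Polynomial-time reconstruction of compact convex hyperbolic polyhedra from their dual metrics}
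\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the edge-lengths of a compact convex polyhedron in hyperbolic 3-space can be read off from any solution of a convex feasibility problem built from its dual metric. We deduce that the polyhedron in the theorem of Rivin and Hodgson can be computed in polynomial time. This applies to simple polyhedra given by arbitrary, possibly obtuse, dihedral angles.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P\subset\Hy^3\subset\R^{3,1}$ be a compact convex polyhedron with faces $F_1,\dots,F_n$ and outward unit normals $N_1,\dots,N_n$. The outward unit normals of all supporting planes of $P$ form a surface $S$ in de Sitter space, the {\em dual surface} of $P$. Its path metric, the {\em dual metric}, is a spherical cone-metric on the 2-sphere. A vertex of $P$ contributes a convex spherical polygon, polar to its link, which we call a {\em cell}. An edge contributes a geodesic segment, its {\em dual edge}, whose length is the exterior dihedral angle. The face $F_i$ contributes the cone-point $N_i$, with cone-angle $2\pi+\area(F_i)$. If $P$ is simple, then the cells are triangles, so $S$ is determined by the combinatorial type and the dihedral angles.

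In \cite{RH}, I.~Rivin and C.D.~Hodgson proved that a spherical cone-metric on the 2-sphere is a dual metric if and only if all cone-angles and the lengths of all closed geodesics are greater than $2\pi$, and that the polyhedron is then unique up to isometry. This generalizes the theorem of E.M.~Andreev on polyhedra with non-obtuse dihedral angles, cf.~\cite{And} and \cite{RHD}. Both theorems are proved by the continuity method, which leaves open whether the polyhedron can be found efficiently. In general one does not even know which pairs of faces are adjacent.

Convex variational principles are available for several related problems: for ideal polyhedra, cf.~\cite{Riv}, and for circle packings and circle patterns, cf.~\cite{CdV} and \cite{BS}, including patterns with non-obtuse overlap angles, cf.~\cite{CL}. In \cite{Moh}, B.~Mohar gave a polynomial-time algorithm for circle packings. In \cite{FI}, F.~Fillastre and I.~Izmestiev proved the analogue of the Rivin--Hodgson theorem for convex polyhedral cusps using a concave functional.

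For compact polyhedra the corresponding functional is neither convex nor concave. In \cite{Roe}, R.~Roeder constructed Andreev's polyhedra numerically by a homotopy and Newton's method. For Alexandrov's theorem on Euclidean polyhedra, where the same difficulty occurs, the method of \cite{BI} was turned into a pseudopolynomial algorithm in \cite{KPD}. To our knowledge, neither a convex formulation nor a polynomial-time algorithm was known for the Rivin--Hodgson theorem. The purpose of this article is to provide both.

The input is a triangulation $T$ of $S$ by convex spherical triangles, whose vertices are the cone-points and whose edge-lengths are rational numbers or rational multiples of $\pi$. It need not be related to the cells. By an {\em arc} we mean a geodesic of length less than $\pi$ which joins two cone-points and has no cone-point in its interior. We call the input {\em $\eta$-admissible} if the following holds:
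\begin{enumerate}
\item[(A1)] All sides and angles of the triangles lie in $[\eta,\pi-\eta]$.
\item[(A2)] All cone-angles are at least $2\pi+\eta$, and all closed geodesics are longer than $2\pi$.
\item[(A3)] A simple closed curve composed of arcs, all of whose angles on both sides are at least $\pi-\eta$, has length at least $2\pi+\eta$.
\end{enumerate}
These are the conditions of Rivin and Hodgson with a margin. A dual surface contains only finitely many arcs, so every triangulated dual surface is $\eta$-admissible for some $\eta>0$.

\begin{thm}[Reconstruction]\label{intro_main}
There is an algorithm which, given $\eta,\varepsilon\in\{2^{-1},2^{-2},\dots\}$ and an $\eta$-admissible input, computes the face normals of a polyhedron with this dual metric up to an error $\varepsilon$. The number of bit operations is polynomial in the size of the input, $\log(1/\eta)$ and $\log(1/\varepsilon)$.
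\end{thm}

In particular, a simple polyhedron can be computed from its combinatorial type and its dihedral angles, whether or not these are obtuse. In the non-obtuse case the margin is automatic:

\begin{cor}\label{intro_andreev}
A compact hyperbolic polyhedron with at least five faces, whose dihedral angles are rational multiples of $\pi$ in $(0,\pi/2]$, can be computed up to an error $\varepsilon$ from its combinatorial type and its dihedral angles in time polynomial in the size of these data and $\log(1/\varepsilon)$.
\end{cor}

Behind these results is an exact statement, Theorem \ref{program}: there is a system of convex inequalities, every solution of which determines the edge-lengths of $P$. On a single face we use a Bochner formula to show that a weighted perimeter is a concave function of the support numbers. On the whole polyhedron we add up the resulting inequalities, and the contributions of the edges cancel.

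The cancellation is a discrete form of the integral formula of G.~Herglotz, cf.~\cite{Her}, and \cite{GS} for space forms. Inequalities for polygons of the kind we need go back to Yu.A.~Volkov, cf.~\cite{Vol}, and infinitesimally to J.-M.~Schlenker, cf.~\cite{Sch}. The main new points are the convexity of the domain of the weighted perimeter and the way in which the two sides of Herglotz's formula are made convex simultaneously.

The algorithm is an approximation algorithm, and it does not decide whether an edge shorter than the working precision is present. For a non-simple polyhedron it needs the whole dual metric, i.e.~the face angles as well as the dihedral angles.

\section{Analysis on polygons with prescribed angles}\label{polygons}

In this section the index $j$ runs cyclically through $1,\dots,k$.

\subsection{A Bochner inequality}

Let $K$ be a convex polygon with non-empty interior in the Euclidean unit disc. Let $e_1,\dots,e_k$ be unit vectors in cyclic order, which include the outward normals of all sides, and let $\omega_j\in(0,\pi)$ be the angle from $e_j$ to $e_{j+1}$. The supporting line $\{z\cdot e_j=q_j\}$ meets $K$ in a segment of length $\lambda_j\geq0$. Let $z_j$ be the vertex on the lines $j$ and $j+1$. For $\psi\in\R^k$ we set
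$$
W_j(\psi)=\frac{2\psi_j\psi_{j+1}-(\psi_j^2+\psi_{j+1}^2)\cos\omega_j}{\sin\omega_j}.
$$
The first inequality below is Minkowski's. We prove both by applying the Bochner--Reilly formula to a Neumann problem, a method used for such boundary inequalities in \cite{KM}, see also \cite{Rei}.

\begin{lemma}\label{bochner}
If $\sum_j\lambda_j\psi_j=0$, then
$$
\sum_jW_j(\psi)\leq0\quad\text{and}\quad
\sum_j(1-|z_j|^2)W_j(\psi)\leq2\sum_j\lambda_jq_j\psi_j^2 .
$$
\end{lemma}

\begin{pf}
Let $f=1-\kappa|z|^2$ with $\kappa\in\{0,1\}$. Assume first that $K$ is instead a smooth domain in the unit disc with positively curved boundary. Parametrize the boundary by the angle $\theta$ of the outward normal $e$. Let $q$ be the support function, $ds$ the line element and $\psi$ a smooth function with $\oint\psi\,ds=0$. Let $v$ be harmonic on $K$ with normal derivative $\psi$, and write $\nabla v=\psi e+\tau e'$ along the boundary. The vector field
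$$
Z=f\,\nabla^2v(\nabla v)-(\nabla v\cdot\nabla f)\nabla v
$$
has divergence $f|\nabla^2v|^2+2\kappa|\nabla v|^2\geq0$. Since $(\nabla v)'=(\psi'-\tau)e+(\psi+\tau')e'$ and $\Delta v=0$, we have
$$
\nabla^2v(\nabla v,e)\,ds=\bigl(\tau(\psi'-\tau)-\psi(\psi+\tau')\bigr)d\theta .
$$
Furthermore $(\nabla v\cdot\nabla f)\,ds=-2\kappa q\psi\,ds+\tau\,df$. An integration by parts on the boundary gives
$$
0\leq\oint Z\cdot e\,ds=\oint f\,(2\tau\psi'-\tau^2-\psi^2)\,d\theta+2\kappa\oint q\psi^2\,ds .
$$
As $f\geq0$ and $2\tau\psi'-\tau^2\leq\psi'^2$, we obtain
\begin{equation}\label{smoothineq}
\oint f\,(\psi^2-\psi'^2)\,d\theta\leq2\kappa\oint q\psi^2\,ds .
\end{equation}

For the polygon, interpolate the values $\psi_j$ by solutions of $\psi''+\psi=0$. Then $W_j(\psi)$ is the integral of $\psi^2-\psi'^2$ over the $j$-th interval. Convolve $\psi$ and the support function of $K$ with a smooth positive approximate identity on the circle. The resulting domains are Minkowski averages of rotated copies of $K$, so they lie in the unit disc. Their boundary parametrizations converge almost everywhere, and their measures $ds$ converge weakly to the measure with atoms $\lambda_j$. The smoothed functions converge to $\psi$ in $H^1$, and we restore $\oint\psi\,ds=0$ by subtracting constants which tend to zero. Now pass to the limit in \eqref{smoothineq}.
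\end{pf}

\subsection{Support numbers}

Fix $\gamma_1,\dots,\gamma_k\in(0,\pi)$ with $\alpha:=\sum_j\gamma_j>2\pi$. A {\em $\gamma$-polygon} is a compact convex polygon $Q\subset\Hy^2\subset\R^{2,1}$ together with $k$ supporting lines in cyclic order, which include the lines of all sides, such that the lines $j$ and $j+1$ meet on $Q$ at the exterior angle $\gamma_j$. Thus sides of length zero are allowed. The area of $Q$ is $\alpha-2\pi$. We denote the outward unit normals of the lines by $m_j$. The {\em support numbers} of $Q$ with respect to a future timelike vector $y$ are the numbers $-\langle y,m_j\rangle$. They need not be positive.

For $x\in\R^k$ we set $c_j=(1+x_j^2)^{1/2}$, $q_j=x_j/c_j$ and
$$
t_j^+=\frac{x_{j+1}-x_j\cos\gamma_j}{\sin\gamma_j},\qquad
t_j^-=\frac{x_{j-1}-x_j\cos\gamma_{j-1}}{\sin\gamma_{j-1}},\qquad
b_j=t_j^++t_j^- .
$$
We define $r_j>0$ and $\omega_j\in(0,\pi)$ by
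$$
r_j^2=c_j^2+(t_j^+)^2=c_{j+1}^2+(t_{j+1}^-)^2,\qquad
\cos\omega_j=\frac{\cos\gamma_j+x_jx_{j+1}}{c_jc_{j+1}} .
$$
Then $c_jc_{j+1}\sin\omega_j=r_j\sin\gamma_j$, and therefore
$$
\sigma_j^+:=\frac{q_{j+1}-q_j\cos\omega_j}{\sin\omega_j}=\frac{t_j^+}{c_jr_j},\qquad
\sigma_j^-:=\frac{q_{j-1}-q_j\cos\omega_{j-1}}{\sin\omega_{j-1}}=\frac{t_j^-}{c_jr_{j-1}} .
$$
Finally let
$$
\omega=\sum_j\omega_j,\qquad\lambda_j=\sigma_j^++\sigma_j^-,\qquad
\ell_j=\arsinh\frac{t_j^+}{c_j}+\arsinh\frac{t_j^-}{c_j} .
$$
All of these are smooth functions on $\R^k$, and $\omega(0)=\alpha$. Both $\lambda_j$ and $\ell_j$ have the form $g(t_j^+)+g(t_j^-)$ with $g$ odd and increasing, so they have the sign of the linear function $b_j$. The convex cone
$$
\C=\{x\in\R^k:b_j(x)\geq0\text{ for all }j\}
$$
contains $\one=(1,\dots,1)$ in its interior, since $b_j(\one)=\tan(\gamma_j/2)+\tan(\gamma_{j-1}/2)$.

\begin{lemma}\label{closing}
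A vector $x$ consists of the support numbers of a $\gamma$-polygon with respect to a point $o\in\Hy^2$ if and only if $x\in\C$ and $\omega(x)=2\pi$. In this case the side-lengths are $\ell_j(x)$, and the image $K$ of the polygon in the Klein model centered at $o$ has the data $q_j,\omega_j,\lambda_j$ and vertices with $1-|z_j|^2=r_j^{-2}$.
\end{lemma}

\begin{pf}
Let $o=(1,0,0)$. A unit spacelike vector with $-\langle o,m_j\rangle=x_j$ has the form $m_j=(x_j,c_je_j)$ with $|e_j|=1$, and it defines the line $z\cdot e_j=q_j$ in the Klein model. The equation $\langle m_j,m_{j+1}\rangle=\cos\gamma_j$ says that $e_j$ and $e_{j+1}$ enclose the angle $\omega_j$. The line $j$ meets its two neighbours at the signed Euclidean distances $\sigma_j^\pm$ from the point $q_je_j$, measured in opposite directions. The hyperbolic distances are $\artanh(c_j\sigma_j^\pm)=\arsinh(t_j^\pm/c_j)$, and $|z_j|^2=q_j^2+(\sigma_j^+)^2=1-r_j^{-2}$.

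The lines bound a convex polygon in the given order precisely if the $e_j$ turn around once and all $\lambda_j$ are non-negative. This polygon cannot be a point or a segment, since then its exterior angles would add up to $2\pi$.
\end{pf}

\begin{lemma}\label{variation}
Let $x$ be as in Lemma \ref{closing}. Along the straight line through $x$ with velocity $\dot x_j=c_j\psi_j$ one has at $x$
\begin{gather}
\dot\omega=-\sum_j\lambda_j\psi_j=-\sum_jx_j\dot\ell_j,\label{first}\\
\sum_j\dot x_j\dot\ell_j=\sum_jW_j(\psi),\label{secondl}\\
\ddot\omega=2\sum_j\lambda_jq_j\psi_j^2-\sum_j(1-|z_j|^2)W_j(\psi).\label{secondomega}
\end{gather}
\end{lemma}

\begin{pf}
All terms are sums over the corners, so we consider the corner between the lines $1$ and $2$. We write $t_1=t_1^+$, $t_2=t_2^-$, $\sigma_1=\sigma_1^+$, $\sigma_2=\sigma_2^-$. Differentiating $\cos\omega_1=\cos\gamma_1/(c_1c_2)+q_1q_2$ gives
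$$
\dot\omega_1=-\sigma_1\psi_1-\sigma_2\psi_2 .
$$
The corner contributes $u_1=\arsinh(t_1/c_1)$ to $\ell_1$ and $u_2=\arsinh(t_2/c_2)$ to $\ell_2$. We have
$$
\dot u_1=\frac{\dot t_1-t_1q_1\psi_1}{r_1}=\frac{\psi_2-\psi_1\cos\omega_1}{c_1\sin\omega_1},
$$
and symmetrically for $\dot u_2$. Hence $x_1\dot u_1+x_2\dot u_2=\sigma_1\psi_1+\sigma_2\psi_2$ and $\dot x_1\dot u_1+\dot x_2\dot u_2=W_1(\psi)$. This proves \eqref{first} and \eqref{secondl}.

Along the line we have $\dot q_j=(1-q_j^2)\psi_j$ and $\dot\psi_j=-q_j\psi_j^2$. Using $\sigma_2=q_1\sin\omega_1-\sigma_1\cos\omega_1$ and $|z_1|^2=q_1^2+\sigma_1^2=q_2^2+\sigma_2^2$ we get
$$
\dot\sigma_1=\frac{\dot q_2-\dot q_1\cos\omega_1+\sigma_2\dot\omega_1}{\sin\omega_1}
=(1-|z_1|^2)\frac{\psi_2-\psi_1\cos\omega_1}{\sin\omega_1}-\sigma_1q_1\psi_1,
$$
and symmetrically for $\dot\sigma_2$. Therefore
$$
-\ddot\omega_1=(1-|z_1|^2)W_1(\psi)-2\sigma_1q_1\psi_1^2-2\sigma_2q_2\psi_2^2,
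$$
which proves \eqref{secondomega}.
\end{pf}

At a point $x$ as in Lemma \ref{closing}, equation \eqref{first} gives
\begin{equation}\label{radial}
d\omega_x(x)=-\sum_j\lambda_jq_j=-2\area_{eucl}(K)<0 .
\end{equation}
So along a ray in $\C$ the function $\omega$ starts at $\alpha$ and takes the value $2\pi$ at most once. Let $\G$ be the set of $h\in\C$ for which there is a number $a=a(h)>0$ with $\omega(h/a)=2\pi$. For $h\in\C$ and $c>0$ we have
\begin{equation}\label{superlevel}
\omega(h/c)\leq2\pi\quad\Longleftrightarrow\quad h\in\G\text{ and }a(h)\geq c .
\end{equation}
By Lemma \ref{closing}, $\G$ consists of the support numbers of $\gamma$-polygons with respect to future timelike vectors $y$, and $a^2=-\langle y,y\rangle$. We define the side-lengths and the {\em weighted perimeter} by
$$
l(h)=\ell\bigl(h/a(h)\bigr)\in\R^k,\qquad\Phi(h)=l(h)\cdot h .
$$
By \eqref{radial} and the implicit function theorem, $\G$ is open in $\C$, and $a$, $l$ and $\Phi$ extend smoothly to a neighbourhood in $\R^k$ of each point of $\G$. The functions $a$ and $\Phi$ are homogeneous of degree one.

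\begin{prop}\label{concave}
The cone $\G$ is convex, $\nabla\Phi=l$, and the Hessians of $a$ and $\Phi$ are negative semidefinite at every point of $\G$. In particular,
\begin{equation}\label{volkov}
\Phi(h)\leq l(h^*)\cdot h\qquad\text{for all }h,h^*\in\G .
\end{equation}
\end{prop}

\begin{pf}
Let $x=h/a(h)$. Since $\omega(x)$ is constant, \eqref{first} gives $\sum_jh_j\,dl_j=0$, hence $\nabla\Phi=l$. By homogeneity $h$ lies in the kernel of both Hessians, so it suffices to consider a straight line through $h$ whose velocity $v$ satisfies $da_h(v)=0$. At $h$ we then have $\dot x=v/a$ and $\ddot x=-\ddot ax/a$. Writing $\dot x_j=c_j\psi_j$ we have $\sum_j\lambda_j\psi_j=0$. Lemma \ref{bochner} and Lemma \ref{variation} give
$$
\ddot\Phi=a\sum_j\dot x_j\dot\ell_j\leq0\quad\text{and}\quad
\frac{\ddot a}{a}\,d\omega_x(x)=\nabla^2\omega(\dot x,\dot x)\geq0 .
$$
By \eqref{radial} we conclude $\ddot a\leq0$.

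If all entries of $h\in\C$ are positive, then $\omega(th)\to0$ as $t\to\infty$, so $h\in\G$. These vectors form a convex set. Every point of $\G$ can be joined to this set inside $\G$ by moving $y$ to an interior point of the polygon. Hence $\G$ is path-connected.

Let now $h^s$, $s\in[0,1]$, be a path in $\G$, and let $c>0$ be the minimum of $a$ on it. The set of $s$ such that the segment $[h^0,h^s]$ lies in $\G$ is open and contains $0$. On each such segment $a$ is concave, hence at least $c$. By \eqref{superlevel} the set is therefore also closed. Thus $\G$ is convex. Finally, \eqref{volkov} says that the concave homogeneous function $\Phi$ lies below its tangent plane at $h^*$.
\end{pf}

\begin{cor}\label{bodies}
The sets
\begin{align*}
\K&=\{h\in\C:\omega(h)\leq2\pi\}=\{h\in\G:a(h)\geq1\},\\
H&=\{(h,\mu):h\in\K,\ |h|_\infty\leq R,\ 0\leq\mu\leq\Phi(h)\}
\end{align*}
are closed and convex for every $R>0$.
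\end{cor}

\subsection{Estimates}\label{estimates}

Let $L\geq4$ be a size parameter. We write $A\lesssim B$ if $A\leq\exp(L^C)B$ with an absolute constant $C$. Such a factor costs only polynomially many binary digits. The tolerance $\delta$ is always assumed to be less than $\exp(-L^C)$ for a sufficiently large absolute constant $C$.

In this subsection we assume that
$$
k\leq L,\qquad\gamma_j\gtrsim1,\qquad\pi-\gamma_j\gtrsim1,\qquad\alpha-2\pi\gtrsim1,
$$
that $R$ is an integer with $2k\leq R\lesssim1$, and that the $\gamma_j$ can be computed to any number of digits in polynomial time. On a set $|x|\lesssim1$ the explicit formulas show that $\sin\omega_j\gtrsim1$ and that $b_j$, $\omega$ and $\ell_j$ are Lipschitz with constants $\lesssim1$. If in addition $x\in\C$, then $b_j\lesssim\lambda_j\leq b_j$.

\begin{lemma}\label{stability}
On $\K\cap\{|h|_\infty\leq3R\}$ the map $l$ is Lipschitz with a constant $\lesssim1$, and
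$$
|l(h)-l(h^*)|\lesssim\bigl(l(h^*)\cdot h-\Phi(h)\bigr)^{1/3}.
$$
\end{lemma}

\begin{pf}
Since $a\geq1$, the point $x=h/a$ satisfies $|x|\lesssim1$, so $r_j\lesssim1$. The hyperbolic area of $K$ is $\alpha-2\pi$, hence its Euclidean area is $\gtrsim1$. By \eqref{radial} we get $|\nabla a|\lesssim1$, and hence $\|\nabla^2\Phi\|\lesssim1$. This is the first claim.

Parametrize the segment from $h^*$ to $h$ by $t\in[0,1]$. Since $\nabla^2\Phi$ is negative semidefinite of norm $\lesssim1$, we have $|\dot l|^2\lesssim-\ddot\Phi$. By Taylor's formula
$$
E:=l(h^*)\cdot h-\Phi(h)=-\int_0^1(1-t)\ddot\Phi\,dt\gtrsim\int_0^1(1-t)|\dot l|^2\,dt .
$$
As $|\dot l|\lesssim1$, it follows that $\int_0^1|\dot l|\,dt\lesssim(E/\tau)^{1/2}+\tau$ for all $\tau\in(0,1]$. Optimizing $\tau$ gives the second claim.
\end{pf}

\begin{lemma}\label{evaluation}
Given a rational vector $h$ with $|h|_\infty\leq2R$, one can in time polynomial in its size, $L$ and $\log(1/\delta)$ either certify that $\dist(h,\K)>\delta$, or compute $l(h')$ and $\Phi(h')$ up to errors $\lesssim\delta$ for some $h'\in\K$ with $|h'-h|\lesssim\delta$.
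\end{lemma}

\begin{pf}
Evaluate $b_j(h)$ and $\omega(h)$ up to $\delta$. By the Lipschitz bounds we either certify $\dist(h,\K)>\delta$, or we know that $-b_j(h)\lesssim\delta$ for all $j$ and that $\omega(h)-2\pi\lesssim\delta$. In the second case we add to $h$ a multiple of $\one$ of size $\lesssim\delta$ and achieve $h\in\C$. Since $\omega(0)=\alpha$, bisection finds $t\in(0,1]$ with
$$
0\leq\omega(th)-2\pi\lesssim\delta,
$$
and $t\gtrsim1$ because $\omega$ is Lipschitz.

For $x\in\C$ with $|x|\lesssim1$ we integrate $\partial\omega/\partial x_j=-\lambda_j/c_j$ along the segment from $0$ to $x$ and obtain
$$
\alpha-\omega(x)\lesssim\sum_jb_j(x)\lesssim-d\omega_x(\one).
$$
(The formula for $\partial\omega/\partial x_j$ in the proof of Lemma \ref{variation} holds on all of $\R^k$.) So, starting from $th$, the function $\omega$ decreases in the direction $\one$ with speed $\gtrsim1$. Hence $\omega(th+\tau\one)=2\pi$ for some $0\leq\tau\lesssim\delta$. The vector $h'=h+(\tau/t)\one$ has $a(h')=1/t\geq1$. We return $\ell(th)$ and $\ell(th)\cdot h$.
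\end{pf}

A {\em weak membership test} for a convex body $B$ asserts, given a rational point $y$ and $\delta>0$, either that $\dist(y,B)\leq\delta$ or that the $\delta$-ball about $y$ is not contained in $B$.

\begin{cor}\label{membership}
The body $H$ has diameter $\lesssim1$, contains a known ball of radius $\gtrsim1$, and has a polynomial-time weak membership test.
\end{cor}

\begin{pf}
The bound on the diameter follows from $|l|\lesssim1$. At $h^0=(R/2)\one$ we have $\sin(\omega_j/2)=\sin(\gamma_j/2)/c_j$, so $\omega(h^0)\leq2\pi k/R\leq\pi$. Moreover $b_j(h^0)\gtrsim1$. Hence $\K$ contains a ball of radius $\gtrsim1$ about $h^0$, on which all entries lie in $[1,R]$. There $\Phi$ is at least the perimeter of the polygon, which exceeds its area $\alpha-2\pi$. This gives the ball in $H$.

To test $(h,\mu)$, we give the second answer if $\mu<0$ or $|h|_\infty>R-\delta/2$. Otherwise we apply Lemma \ref{evaluation} with a smaller tolerance. If $h\notin\K$ is certified, we give the second answer. If not, we obtain a number $\tilde\Phi$ with $|\tilde\Phi-\Phi(h')|\leq\delta/4$, where $h'\in\K$ and $|h'-h|\leq\delta/4$. If $\mu\leq\tilde\Phi+\delta/4$, then the first answer is correct. In the remaining case $(h',\mu)\notin H$, and the second answer is correct.
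\end{pf}

\section{A convex program for the edge-lengths}\label{convex}

Let $P$ and $S$ be as in the introduction, and let $D\geq1$ be an upper bound for $\diam P$. The surface $S$ is locally CAT(1) and has no closed geodesic of length less than $2\pi$, so it is CAT(1), cf.~\cite[Chapter II.4]{BH}. Hence two points are joined by at most one local geodesic of length less than $\pi$. We refer to this as {\em uniqueness of geodesics}. In particular an arc has distinct endpoints and is determined by them.

Let $\A$ be any set of arcs which contains all dual edges, for example the set of all arcs. We write $j\sim i$ if $N_i$ and $N_j$ are joined by an arc in $\A$. Let $d_{ij}$ be its length and $m_{ij}\in\R^{3,1}$ its unit tangent vector at $N_i$. Let $l^*_{ij}=l^*_{ji}$ be the length of the corresponding edge of $P$ if the arc is a dual edge, and zero otherwise.

The vector $m_{ij}$ is the outward normal, in the plane of $F_i$, of a supporting line of $F_i$. Thus $F_i$ is a $\gamma$-polygon with side-lengths $l_i^*=(l^*_{ij})_{j\sim i}$, where $\gamma$ is the list of angles between consecutive arcs at $N_i$. These angles depend only on $S$ and $\A$. Let $\K_i,H_i,l_i,\Phi_i$ be the associated objects from Section \ref{polygons}, where we fix an integer
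$$
R\geq\max\{2n,\,D\sinh D\}.
$$

For $\varphi\in\R^n$ and $w=(w_{ij})_{j\sim i}$ we define a linear map $s$ and its transpose by
$$
s_{ij}(\varphi)=\frac{\varphi_j-\varphi_i\cos d_{ij}}{\sin d_{ij}},\qquad
(s^tw)_i=\sum_{j\sim i}\frac{w_{ji}-w_{ij}\cos d_{ij}}{\sin d_{ij}} .
$$
Here $w_{ij}$ and $w_{ji}$ are independent variables. Since $l^*$ is symmetric, we have for all $\varphi,\varphi'\in\R^n$
\begin{equation}\label{symmetry}
\sum_i\varphi_i\;l_i^*\cdot s_i(\varphi')=\sum_i\varphi'_i\;l_i^*\cdot s_i(\varphi).
\end{equation}

Choose an interior point $p\in P$ and set
$$
\varphi_i^*=-\langle p,N_i\rangle>0,\qquad h^*_{ij}=-\langle p,m_{ij}\rangle .
$$
Thus $\varphi_i^*$ is the hyperbolic sine of the distance from $p$ to the plane of $F_i$. All these numbers have absolute value at most $\sinh D$.

\begin{lemma}\label{truesolution}
One has $h_i^*\in\K_i$, $l_i(h_i^*)=l_i^*$ and $h_{ij}^*\leq s_{ij}(\varphi^*)$, with equality on dual edges. In particular $\Phi_i(h_i^*)=l_i^*\cdot s_i(\varphi^*)$.
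\end{lemma}

\begin{pf}
The projection $y_i=p+\varphi_i^*N_i$ of $p$ to $N_i^\perp$ is future timelike with $-\langle y_i,y_i\rangle=1+(\varphi_i^*)^2\geq1$. The $h_{ij}^*$ are the support numbers of $F_i$ with respect to $y_i$. This proves the first two claims.

Consider the function $u=-\langle p,\cdot\rangle$ on $S$. Along a geodesic inside a cell it satisfies $u''+u=0$, which gives the equality on dual edges. Let $x:[0,l]\to\Hy^3$ be an edge of $P$, parametrized by arc-length. Along its dual edge the inward conormals of the two adjacent cells are $-x'(0)$ and $x'(l)$. The sum of the two inward derivatives of $u$ is therefore
$$
-\langle p,x'(l)-x'(0)\rangle=-\int_0^l\langle p,x(t)\rangle\,dt>0 .
$$
An arc which is not a dual edge crosses dual edges transversally, so along it $u''+u$ is a non-negative measure. Since $d_{ij}<\pi$, this implies $u(d_{ij})\geq u(0)\cos d_{ij}+u'(0)\sin d_{ij}$, which is the desired inequality.
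\end{pf}

We now consider the convex set
$$
B=\bigl\{(\varphi,w,h,\mu):0\leq\varphi_i\leq R,\ 0\leq w_{ij}\leq R,\ (h_i,\mu_i)\in H_i\bigr\}
$$
and, for $\delta\geq0$, the following system of linear inequalities:
\begin{align}
h_{ij}&\leq s_{ij}(\varphi)+\delta&&\text{for all }j\sim i,\label{C1}\\
(s^tw)_i&\leq\mu_i+\delta&&\text{for all }i,\label{C2}\\
\varphi_i\mu'&\leq w_i\cdot h'+\delta&&\text{for all }i\text{ and all }(h',\mu')\in H_i.\label{C3}
\end{align}
The variable $w_{ij}$ replaces the product of $\varphi_i$ with an edge-length. This removes the products which make Herglotz's formula non-convex. Note that we do not require the two sides of an edge to have the same length. It turns out that they do so automatically:

\begin{thm}\label{program}
For $\delta=0$ the system \eqref{C1}--\eqref{C3} has a solution in $B$. For $\delta\geq0$ every solution in $B$ satisfies
\begin{equation}\label{gap}
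\sum_i\varphi_i^*\bigl(l_i^*\cdot h_i-\Phi_i(h_i)\bigr)\leq3n^2R\,\delta,
\end{equation}
where all summands are non-negative. In particular, every solution with $\delta=0$ has $l_i(h_i)=l_i^*$ for all $i$.
\end{thm}

\begin{pf}
Take $\varphi=\varphi^*$, $w_i=\varphi_i^*l_i^*$, $h=h^*$ and $\mu_i=\Phi_i(h_i^*)$. This point lies in $B$. By Lemma \ref{truesolution} it satisfies \eqref{C1}, and also \eqref{C2}, since $(s^tw)_i=l_i^*\cdot s_i(\varphi^*)=\mu_i$. Condition \eqref{C3} follows from \eqref{volkov}.

Let now $(\varphi,w,h,\mu)\in B$ be any solution, first with $\delta=0$. Then
\begin{align*}
\sum_i\varphi_i^*\Phi_i(h_i)
&\geq\sum_i\varphi_i^*(s^tw)_i=\sum_iw_i\cdot s_i(\varphi^*)&&\text{by \eqref{C2} and }\mu_i\leq\Phi_i(h_i),\\
&\geq\sum_iw_i\cdot h_i^*&&\text{by Lemma \ref{truesolution} and }w\geq0,\\
&\geq\sum_i\varphi_i\Phi_i(h_i^*)=\sum_i\varphi_i\;l_i^*\cdot s_i(\varphi^*)&&\text{by \eqref{C3} and Lemma \ref{truesolution}},\\
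&=\sum_i\varphi_i^*\;l_i^*\cdot s_i(\varphi)&&\text{by \eqref{symmetry}},\\
&\geq\sum_i\varphi_i^*\;l_i^*\cdot h_i&&\text{by \eqref{C1}}.
\end{align*}
For $\delta>0$ the three uses of the system cost at most $nR\delta$, $n\delta$ and $n^2R\delta$. This proves \eqref{gap}. The summands are non-negative by \eqref{volkov}. If one of them vanishes, then $\Phi_i$ is affine on the segment from $h_i^*$ to $h_i$. Since its Hessian is semidefinite, its gradient $l_i$ is then constant on this segment.
\end{pf}

\section{The dual metric and the algorithm}

To solve the program we need bounds on the shape of $P$ and a suitable set $\A$. We begin with the diameter.

\begin{lemma}\label{neck}
There is an absolute constant $C$ with the following property. If $0<\xi<1$ and $\diam P\geq4n\log(Cn/\xi)$, then $S$ contains a simple closed curve composed of dual edges, whose length differs from $2\pi$ by less than $\xi$ and all of whose angles on both sides are at least $\pi-\xi$.
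\end{lemma}

\begin{pf}
Project the at most $2n-4$ vertices of $P$ to the line through two vertices at maximal distance. Between these two there is an open interval of length $2g=\diam P/(2n)$ which contains no projection. Use the Klein model centered at its midpoint, with the line as vertical axis. Every vertex has height at least $\tanh g$ in absolute value, so $P$ lies within distance $\zeta=1/\cosh g$ of the axis.

The horizontal plane through the origin cuts $P$ in a convex polygon. The duals of the edges which it crosses form a simple closed curve in $S$. These edges are vertical up to an angle $O(\zeta)$, and along the polygon the hyperbolic metric is Euclidean up to $O(\zeta^2)$. Hence the exterior dihedral angles differ by $O(\zeta)$ from the Euclidean exterior angles of the polygon, and the curve has length $2\pi+O(n\zeta)$.

An angle of the curve at $N_i$ is the sum of the exterior angles of $F_i$ at the vertices on one side of the plane. The part of $F_i$ on this side has two more vertices, with angles $\pi/2+O(\zeta)$. By the Gauss--Bonnet formula the sum is at least $\pi-O(\zeta)$. Since $\zeta\leq2\xi/(Cn)$, the result follows.
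\end{pf}

From now on we assume (A1), (A2) and $\diam P\leq D$, where $D\geq1$. We use the notation $\lesssim$ with
$$
L=n+D+\log(1/\eta),
$$
and we choose $R\lesssim1$. An arc is called {\em $\rho$-clear} if its length is at most $\pi-\rho$ and its distance from all cone-points other than its endpoints is at least $\rho$. We call it {\em clear} if it is $\rho$-clear with $\rho\gtrsim1$.

\begin{lemma}\label{corners}
Let $S$ be decomposed into convex spherical polygons, whose vertices are the cone-points and whose sides and angles lie in $[\rho,\pi-\rho]$. Then the open ball of radius $\sin^3\rho$ about a cone-point is the union of the sectors of this radius in the adjacent corners. In particular all sides are $(\sin^3\rho)$-clear, and distinct cone-points have distance at least $\sin^3\rho$.
\end{lemma}

\begin{pf}
A vertex of a polygon and its two neighbours, considered as unit vectors in $\R^3$, have determinant at least $\sin^3\rho$ in absolute value. So the great circle through the neighbours has distance at least $\sin^3\rho$ from the vertex, and the triangle which they span contains the sector.
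\end{pf}

By (A1) this applies to $T$. It applies to the cells as well:

\begin{lemma}\label{shape}
\begin{enumerate}
\item The sides and angles of the cells lie in $[\rho,\pi-\rho]$ with $\rho\gtrsim1$. In particular, dual edges are clear.
\item $P$ contains a ball of radius $\gtrsim1$.
\item There is $\tau\gtrsim1$ such that any two faces are joined by a chain of faces in which consecutive ones share an edge of length at least $\tau$.
\end{enumerate}
\end{lemma}

\begin{pf}
1. The sides of a cell are $\gtrsim1$ by Lemma \ref{corners} applied to $T$. Its exterior angles are interior angles of faces. A face with an interior angle $\beta$ has area at most $\beta\cosh D$, and at least $\eta$ by (A2), so $\beta\gtrsim1$.

Consider any convex spherical polygon whose sides and exterior angles are $\gtrsim1$, and a side of length $d$. The rest of the boundary has length less than $2\pi-d$. It can be shortened by an amount $\gtrsim1$ by cutting off a corner, and afterwards it still has length at least $d$. Hence $\pi-d\gtrsim1$. Applying this to the cell and to its polar polygon gives the remaining two bounds.

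2. In the Klein model centered at a point of $P$, hyperbolic and Euclidean lengths on $P$ agree up to factors $\lesssim1$. Let $F_i$ and $F_j$ be adjacent. Since $\area(F_j)\geq\eta$, some point of $F_j$ has distance $\gtrsim1$ from the line of the common edge. By the first part it has distance $\gtrsim1$ from the plane of $F_i$. Since $\area(F_i)\geq\eta$, the Euclidean volume of $P$ is $\gtrsim1$. A convex subset of the unit ball with such a volume contains a ball of radius $\gtrsim1$.

3. If the assertion fails for some $\tau$, then there is a simple closed edge path on $\partial P$ of length at most $3n\tau$. Project $\partial P$ to the unit sphere from the center of the ball just found. The path is mapped into a cap of radius $\lesssim\tau$. If this cap is smaller than a hemisphere, it contains the image of one of the two sides of the path, and hence the image of a face. But the image of every face has area $\gtrsim1$. So $\tau\gtrsim1$.
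\end{pf}

\begin{lemma}\label{angles}
Two distinct $\rho$-clear arcs which meet, in an interior point or in an endpoint, enclose only angles of at least $\rho$.
\end{lemma}

\begin{pf}
Suppose that they enclose an angle $\beta<\rho$ at $z$. Follow all geodesics issuing from $z$ within this angle until one of them first hits a cone-point $v$. This happens at a time less than $\pi$, and up to this time they sweep out an immersed spherical sector. So $v$ has distance at most $\beta$ from both arcs, and is therefore an endpoint of both. By uniqueness of geodesics both arcs contain the geodesic from $z$ to $v$. Hence they coincide.
\end{pf}

\begin{prop}\label{arcs}
One can compute in polynomial time a set $\A$ of clear arcs which contains all dual edges. The lengths of these arcs and the angles between them can be computed to any number of digits in polynomial time.
\end{prop}

\begin{pf}
We put the edges of $T$ into $\A$. To find the other arcs, fix a cone-point $v$. A {\em corridor} is a sequence of triangles $\Delta_0,\dots,\Delta_r$ of $T$, $r\geq1$, in which $\Delta_{q-1}$ and $\Delta_q$ lie on opposite sides of an edge $f_q$, such that $f_1$ is opposite to $v$ in $\Delta_0$ and $f_{q+1}\neq f_q$. Develop it into the unit sphere with $v$ at the north pole. Let $a_q,b_q\in\R^2$ be the projections to the equatorial plane of the right and the left endpoint of $f_q$. Let $\bar v$ be the projection of the {\em last vertex}, i.e.~the vertex of $\Delta_r$ opposite to $f_r$. For $u\in\R^2$ set
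$$
\chi(u)=\min_q\,\min\{\det(a_q,u),\ \det(u,b_q),\ \det(a_q,b_q)\}.
$$
Then $\chi(u)>0$ if and only if the geodesic from $v$ in the direction $u$ runs through the interiors of $f_1,\dots,f_r$ before time $\pi$. Indeed, the first two determinants express that the great circle separates the endpoints of $f_q$. The third one expresses that the crossing time has positive sine, and consecutive crossing times differ by less than $\pi$. If such a $u$ exists we call the corridor {\em visible}.

The visible corridors form a forest under truncation, with at most $n$ roots. Its depth is at most $3n$, since by uniqueness of geodesics no edge is crossed twice. If a corridor has two visible extensions, then a geodesic between the two passes through the corridor and hits the last vertex before time $\pi$. By uniqueness of geodesics this happens at most once for each cone-point. Hence there are $O(n^2)$ visible corridors.

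Let $e$ be a dual edge issuing from $v$ which is not an edge of $T$, and consider its corridor. By uniqueness of geodesics $e$ and $f_q$ have no common endpoint. Both are clear, so their intersection point has distance $\gtrsim1$ from all four endpoints, and by Lemma \ref{angles} they cross at an angle whose sine is $\gtrsim1$. Each determinant in $\chi(\bar v)$ is a product of sines of this angle and of distances along $e$ and $f_q$. Therefore $\chi(\bar v)\geq\rho$ for a known $\rho\gtrsim1$.

We now search the forest, computing all values up to $\rho/4$. We keep a corridor if the computed value of $\max\{\chi(u):|u|_\infty\leq1\}$ is at least $\rho/2$. This is a linear program. If in addition the computed value of $\chi(\bar v)$ is at least $\rho/2$, then we put the arc from $v$ to the last vertex into $\A$. Only visible corridors are kept, so the search takes polynomial time, and every dual edge issuing from $v$ is found.

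For an arc obtained in this way $\chi(\bar v)\geq\rho/4$. So the sine of its length, which is $|\bar v|$, is at least $\rho/4$, and the endpoints of the $f_q$ have distance at least $\rho/4$ from its great circle. By Lemma \ref{corners} applied to $T$ it is clear. Its length and its directions at both ends are read off from the development. Repeating this for all $v$ proves the proposition.
\end{pf}

With this choice of $\A$ the assumptions of Section \ref{estimates} hold at every cone-point, by Lemma \ref{shape}, Lemma \ref{angles} and (A2). We use the ellipsoid method in the following form, cf.~Theorem 4.3.13 in \cite{GLS}:

\begin{thm}\label{ellipsoid}
Let $B\subset\R^N$ be a convex body, given by a weak membership test together with a ball contained in $B$ and a ball containing $B$. Let $V:\R^N\to\R$ be a convex function which can be evaluated to any prescribed precision. Then one can find a rational point $y$ with $\dist(y,B)\leq\delta$ such that $V(y)\leq V(x)+\delta$ for all $x$ whose $\delta$-ball lies in $B$. The number of bit operations, tests and evaluations is polynomial in $N$, the encoding length of the two balls and $\log(1/\delta)$.
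\end{thm}

If the inner radius is $\gtrsim1$, and the outer radius and the Lipschitz constant of $V$ are $\lesssim1$, then every point of $B$ lies within distance $\lesssim\delta$ of such an $x$. In this case $|V(y)-\min_BV|\lesssim\delta$.

\begin{prop}\label{premain}
Under the assumptions {\rm(A1)}, {\rm(A2)} and $\diam P\leq D$, the normals $N_i$ of a suitably placed copy of $P$ can be computed up to $\varepsilon$ in time polynomial in the size of the input, $L$ and $\log(1/\varepsilon)$.
\end{prop}

\begin{pf}
Compute $\A$ by Proposition \ref{arcs}. Let $V(\varphi,w,h,\mu)$ be the least $\delta\geq0$ for which \eqref{C1}--\eqref{C3} hold. This is a convex function on the whole space with a Lipschitz constant $\lesssim1$. To evaluate it one has to maximize a linear function over each $H_i$, which is possible in polynomial time by Corollary \ref{membership} and Theorem \ref{ellipsoid}. The body $B$ of Section \ref{convex} is a product of intervals and the $H_i$, so Theorem \ref{ellipsoid} applies to $B$ and $V$ as well. By Theorem \ref{program} the minimum is zero. We therefore find a point within distance $\delta$ of a point $(\varphi,w,h,\mu)\in B$ at which $V\lesssim\delta$.

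In Theorem \ref{program} take for $p$ the center of the ball in Lemma \ref{shape}, so that $\varphi_i^*\gtrsim1$. By \eqref{gap} and Lemma \ref{stability} we get $|l_i(h_i)-l_i^*|\lesssim\delta^{1/3}$. Using Lemma \ref{evaluation} and the Lipschitz bound for $l_i$, we compute all $l_{ij}^*$ up to errors $\lesssim\delta^{1/3}$.

It remains to assemble the faces. For $j\sim i$ let $x_{ij}$ be the midpoint of the corresponding, possibly degenerate, side of $F_i$, and let $v_{ij}$ be the positively oriented unit tangent of its supporting line there. Then $E_{ij}=(x_{ij},v_{ij},m_{ij},N_i)$ is an orthonormal frame of $\R^{3,1}$. If $j'$ follows $j$ in the cyclic order at $N_i$, then $E_{ij'}$ arises from $E_{ij}$ by a translation by $l^*_{ij}/2$, a rotation by the known angle between the two arcs, and a translation by $l^*_{ij'}/2$. If $l^*_{ij}>0$, then
$$
E_{ji}=\bigl(x_{ij},\,-v_{ij},\,N_i\sin d_{ij}-m_{ij}\cos d_{ij},\,N_i\cos d_{ij}+m_{ij}\sin d_{ij}\bigr).
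$$
Let $\tau$ be as in Lemma \ref{shape}, and make the errors smaller than $\tau/4$. The arcs whose computed edge-length is at least $\tau/2$ are then dual edges, and they connect all cone-points. Place $P$ so that one of the frames is the standard one. Every other frame is a product of $O(n^2)$ matrices of norm $O(e^D)$, each of which is known up to an error $\lesssim\delta^{1/3}$. So we obtain all $N_i$ up to errors $\lesssim\delta^{1/3}$. It suffices to take $\log(1/\delta)=3\log(1/\varepsilon)+L^C$ with a large absolute constant $C$.
\end{pf}

We can now prove the results stated in the introduction.

\medskip\noindent{\slshape Proof of Theorem \ref{intro_main}.}
The polyhedron exists by (A2) and \cite{RH}. By (A3) and Lemma \ref{neck} with $\xi=\eta$ its diameter is at most $D=4n\log(Cn/\eta)$. Now apply Proposition \ref{premain}.
\hfill$\square$

\medskip\noindent{\slshape Proof of Corollary \ref{intro_andreev}.}
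A compact non-obtuse polyhedron is simple, so we may take the cells as the triangulation $T$. Let $M$ be a common denominator of the dihedral angles divided by $\pi$. We verify the assumptions of Proposition \ref{premain} with $\eta=M^{-2}$.

The sides of a cell lie in $[\pi/2,\pi-\pi/M]$. Its perimeter is at most $2\pi-\pi/M$, and the triangle inequalities hold with a margin $\pi/M$. By the half-angle formulas, half of each angle has sine and cosine at least $1/M$. This gives (A1).

Let $\beta$ be a face angle at a vertex with dihedral angles $\alpha_1,\alpha_2,\alpha_3$, where $\alpha_1$ belongs to the edge leaving the face. Then
$$
\cos\beta=\frac{\cos\alpha_1+\cos\alpha_2\cos\alpha_3}{\sin\alpha_2\sin\alpha_3}.
$$
So $\beta\leq\alpha_1\leq\pi/2$, and $\pi/2-\beta$ is either zero or at least $M^{-2}$. A face with $k\geq4$ sides has the positive area $(k-4)\pi/2+\sum(\pi/2-\beta)$, which is therefore at least $M^{-2}$. Since $P$ is not a tetrahedron, the three edges leaving a triangular face form a prismatic circuit. By Andreev's conditions, cf.~\cite{RHD}, their dihedral angles add up to less than $\pi$, hence to at most $\pi-\pi/M$. So a triangular face has area at least $\pi/M$. Together with \cite{RH} this gives (A2).

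Finally, suppose that there is a curve as in Lemma \ref{neck} with $\xi=\eta/2$. Its length is a multiple of $\pi/M$, hence equal to $2\pi$. By (A1) each of its angles consists of at least two angles of cells, and these are at least $\pi/2$. So the curve is a closed geodesic of length $2\pi$, contrary to \cite{RH}. Therefore $\diam P\leq4n\log(2CnM^2)$, and Proposition \ref{premain} applies.
\hfill$\square$

\end{document}
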